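\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\bis}{\mathsf{bis}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof that stable algorithms cannot sample\\ the anti-ferromagnetic Ising model on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
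Huang, Perkins, and Potechin's hardness theorem states that for $\beta>1$ and large $d$, no stable algorithm samples the anti-ferromagnetic Ising model at inverse temperature $\beta/\sqrt d$ on a random graph of average degree $d$ with vanishing error in $W_2$ distance. We give a short, self-contained proof of this theorem and of its version for maximum and minimum bisections. The proof applies at every inverse temperature from the exact Kesten--Stigum threshold up to a constant multiple of $d^{-1/3}$.

We work at a fixed degree, and use neither free energies nor the Sherrington--Kirkpatrick model. A stable sampler would force the Gibbs measure to consist of one pure state and its negative. The cavity equation then forces the overlap to vanish, and a count of paths shows that a Gibbs measure with vanishing overlap is unstable above the Kesten--Stigum threshold.
\end{abstract}

\section{Introduction}

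In several disordered systems, finding a configuration of nearly optimal energy appears to be easier than sampling from the Gibbs measure. The Sherrington--Kirkpatrick (SK) model is the standard example. Under a conjecture on its Parisi measure, message passing finds near ground states~\cite{Mon19}. Yet El Alaoui, Montanari, and Sellke~\cite{AMS22} showed that at inverse temperature $\beta>1$ the Gibbs measure cannot be sampled by any \emph{stable} algorithm, meaning one whose output law moves little when the disorder is slightly perturbed.

The anti-ferromagnetic Ising model on a sparse random graph is a diluted relative of the SK model whose ground states are the maximum cuts. Near-maximum cuts can again be found at large degree under the same conjecture~\cite{AMS23}. The model has a phase transition at the Kesten--Stigum threshold (see~\cite{CLMS22}), and on random regular graphs its partition function can be approximated efficiently below that threshold~\cite{BHLLR26,CWZ26}.

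Huang, Perkins, and Potechin~\cite{HPP25} extended the hardness of stable sampling to this model by transferring it from the SK model. Their argument relies on the Parisi formula~\cite{Tal06} and its differentiability, an exponential disorder chaos bound for the SK model, and interpolation theorems for one and two coupled systems~\cite{DMS17,CP18}. It also needs comparisons of free energies with and without a bisection constraint. In this paper we prove their theorem directly on the sparse graph, using only basic properties of the Poisson distribution.

\subsection{Main Results}

Let $G\sim\mathbb G^{\Po}_{n,d}$ be the multigraph on $[n]$ with a $\Po(dn/2)$ number of edges, each an independent uniform element of $[n]^2$. Its Gibbs measure on $\{-1,1\}^n$ at inverse temperature $b$ is
\[
\mu_{b,G}(\sigma)\propto\exp\Big(-b\sum_{(i,j)\in G}\sigma_i\sigma_j\Big).
\]
Errors are measured in the normalized Wasserstein distance
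\[
W_{2,n}(\mu,\nu)=\inf\Big(\E\,\frac1n\sum_{i=1}^n(\sigma_i-\tau_i)^2\Big)^{1/2},
\]
where the infimum is over couplings of $\sigma\sim\mu$ and $\tau\sim\nu$.

For $t\in(0,1]$, take independent graphs $G^0\sim\mathbb G^{\Po}_{n,(1-t)d}$ and $G^1,G^2\sim\mathbb G^{\Po}_{n,td}$, and put $G=G^0+G^1$ and $G_t=G^0+G^2$. As in~\cite{AMS22,HPP25}, a family of randomized algorithms $\{\alg_n\}_{n\ge1}$ with output laws $\mu^{\alg}_{b,G}$ is \emph{stable} at $b$ if
\[
\lim_{t\to0}\limsup_{n\to\infty}\E\,W_{2,n}\big(\mu^{\alg}_{b,G},\mu^{\alg}_{b,G_t}\big)=0.
\]

Write $\theta=\tanh b$. Our results hold when
\begin{equation}\label{eq:range}
d\theta^2>1\qquad\text{and}\qquad d|\theta|^3\le c,
\end{equation}
where $c\in(0,1/2]$ is a sufficiently small absolute constant. The first inequality says that $|b|$ exceeds the Kesten--Stigum threshold. The two together imply $|\theta|\le1/2$.

\begin{theorem}\label{thm:main}
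Suppose that $b>0$ and $d$ satisfy~\eqref{eq:range}. If $\{\alg_n\}_{n\ge1}$ is stable at $b$, then
\[
\liminf_{n\to\infty}\E\,W_{2,n}\big(\mu^{\alg}_{b,G},\mu_{b,G}\big)>0.
\]
In particular, this holds at $b=\beta/\sqrt d$ for every $\beta>1$ and all sufficiently large $d$.
\end{theorem}

The last sentence is Theorem~1.1 of~\cite{HPP25}. It follows from the rest because, for $b=\beta/\sqrt d$, we have $d\theta^2\to\beta^2$ and $d|\theta|^3\to0$ as $d\to\infty$. We also obtain their Theorem~1.2. Let $\mu^{\bis}_{b,G}$ be $\mu_{b,G}$ conditioned on $|\sum_i\sigma_i|\le1$.

\begin{theorem}\label{thm:bis}
Suppose that $b\in\mathbb R$ and $d$ satisfy~\eqref{eq:range}. If $\{\alg_n\}_{n\ge1}$ is stable at $b$, then
\[
\liminf_{n\to\infty}\E\,W_{2,n}\big(\mu^{\alg}_{b,G},\mu^{\bis}_{b,G}\big)>0.
\]
In particular, this holds at $b=\beta/\sqrt d$ for every $|\beta|>1$ and all sufficiently large $d$.
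\end{theorem}

\subsection{Techniques}

The method of~\cite{AMS22,HPP25} is to prove two unconditional facts: two samples from the same Gibbs measure have a nontrivial overlap, while samples for $G$ and $G_t$ are nearly orthogonal. We need neither. From~\cite{AMS22} we keep the observation that an accurate stable sampler makes the Gibbs measure itself stable. We then use that stability as a hypothesis, in three steps.
\begin{enumerate}
\item A measure that withstands resampling a small fraction of the edges also withstands adding one edge. Hence, up to a global sign, the spins at random vertices are asymptotically independent.
\item The means of these spins in $G$ and $G_t$ therefore satisfy a cavity equation. Every solution of the equation is symmetric, and every symmetric solution is uncorrelated. Together with stability, this makes the overlap vanish.
\item When the overlap vanishes, correlations along paths can be computed exactly. Along a path of length $k$ in $G$, they are smaller by a factor $(1-t)^k$ for the Gibbs measure of $G_t$ than for that of $G$. Above the Kesten--Stigum threshold this separates the two measures in $W_{2,n}$.
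\end{enumerate}

Keeping $d$ fixed has a further benefit. The chaos estimate of~\cite{HPP25} (Lemma~2.10 in the arXiv version) fixes $t$ and lets $d\to\infty$, whereas stability is applied with $t\to0$ at fixed $d$. Combining them appears to require a uniformity in $t$ that is not stated there. No such exchange of limits occurs below.

Several ingredients adapt known ideas, although we prove them in the form we need. Step~1 is in the spirit of stochastic stability~\cite{AC98}. Passing from pairwise to joint independence, and from there to a cavity equation, follows~\cite{BC16,CoP16,CKPZ18}. Running a recursion on two coupled copies is the bivariate method of~\cite{AB05}. Our decorrelation lemma is a version of Witsenhausen's tensorization of maximal correlation~\cite{Wit75}. It is also related to the parity arguments that prove disorder chaos for \emph{symmetric} couplings~\cite{Cha23,CKS24}, which do not apply directly to the anti-ferromagnet. Step~3 uses Massouli\'e's matrix of self-avoiding paths~\cite{Mas14} and the second moment calculation of Kesten and Stigum~\cite{KS66}. Similar statistics appear in~\cite{BMR21}, and in Sly's proof that the free Ising measure is not a factor of i.i.d.\ above this threshold (see~\cite{Lyo17}).

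\subsection{Organization}
Section~\ref{sec:overview} states the three steps as propositions and deduces Theorem~\ref{thm:main}. They are proved in Sections~\ref{sec:pure}, \ref{sec:chaos}, and~\ref{sec:paths}. Appendix~\ref{app:bis} gives the changes needed for Theorem~\ref{thm:bis}.

\section{Overview of the proof}\label{sec:overview}

\paragraph{Notation}
Fix $b>0$ and $d$ satisfying~\eqref{eq:range}. We write $\mu_G=\mu_{b,G}$ and $W=W_{2,n}$, and note that $W\le2$. Averages under $\mu_G$ are denoted by $\langle\cdot\rangle_G$ or $\langle\cdot\rangle$. Since $\e^{-b\sigma_i\sigma_j}$ is proportional to $1-\theta\sigma_i\sigma_j$, adding a collection $B$ of edges gives
\begin{equation}\label{eq:add}
\langle g\rangle_{G+B}=\frac{\langle gf_B\rangle_G}{\langle f_B\rangle_G},\qquad f_B(\sigma)=\prod_{(i,j)\in B}(1-\theta\sigma_i\sigma_j).
\end{equation}
For vectors in $\mathbb R^n$ and $n\times n$ matrices we use the normalized inner products $(x,y)=n^{-1}\sum_i x_iy_i$ and $(M,M')=n^{-2}\sum_{i,j}M_{ij}M'_{ij}$, with norms $\|\cdot\|$.

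Limits in $n$ may be taken along any given subsequence, the same one in hypotheses and conclusions. We write $U\approx V$ if $U-V\to0$ in probability, in norm for vectors and matrices. For bounded quantities this is the same as convergence in mean.

\paragraph{Correlations and overlaps}
Define
\[
C(G)=\langle\sigma\sigma^{\mathsf T}\rangle_G,\qquad
\Gamma(G)=\frac1{n^4}\sum_{i,j,k,l}\Cov_{\mu_G}(\sigma_i\sigma_j,\sigma_k\sigma_l)^2.
\]
Then $(C(G),C(G'))$ is the mean squared overlap $(\sigma,\tau)^2$ of independent samples $\sigma\sim\mu_G$ and $\tau\sim\mu_{G'}$. Also $\|C(G)\|\le1$. Since $\|\sigma\sigma^{\mathsf T}-\tau\tau^{\mathsf T}\|\le2\|\sigma-\tau\|$,
\begin{equation}\label{eq:lip}
\|C(G)-C(G')\|\le2W(\mu_G,\mu_{G'}).
\end{equation}

\paragraph{Consequences of stability}
We call the Gibbs measure \emph{stable} if
\begin{equation}\label{eq:stable}
\lim_{t\to0}\limsup_{n\to\infty}\E\,W(\mu_G,\mu_{G_t})=0.
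\end{equation}

\begin{proposition}\label{prop:pure}
If~\eqref{eq:stable} holds, then $\E\,\Gamma(G)\to0$.
\end{proposition}

\begin{proposition}\label{prop:chaos}
If $\E\,\Gamma(G)\to0$, then $\E\,(C(G),C(G_t))\to0$ for every $t\in(0,1]$.
\end{proposition}

\begin{proposition}\label{prop:paths}
If $\E\|C(G)\|^2\to0$, then for every $t\in(0,1]$,
\[
\liminf_{n\to\infty}\E\,W(\mu_G,\mu_{G_t})^2\ge1-\frac1{d\theta^2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a stable family has $\E\,W(\mu^{\alg}_{b,G},\mu_G)\to0$ along a subsequence, and restrict $n$ to that subsequence. The graphs $G$ and $G_t$ have the same law, so
\[
\E\,W(\mu_G,\mu_{G_t})\le2\,\E\,W(\mu^{\alg}_{b,G},\mu_G)+\E\,W(\mu^{\alg}_{b,G},\mu^{\alg}_{b,G_t}).
\]
Thus~\eqref{eq:stable} holds. By~\eqref{eq:lip},
\[
\E\|C(G)\|^2\le\E\,(C(G),C(G_t))+2\,\E\,W(\mu_G,\mu_{G_t}).
\]
The first term on the right tends to zero by Propositions~\ref{prop:pure} and~\ref{prop:chaos}. Letting $n\to\infty$ and then $t\to0$ gives $\E\|C(G)\|^2\to0$. Since $W^2\le2W$ and $d\theta^2>1$, Proposition~\ref{prop:paths} now contradicts~\eqref{eq:stable}.
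\end{proof}

\section{From stability to independence of spins}\label{sec:pure}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
Let $e=(k,l)$ be an independent uniform edge, and fix $t>0$. The total variation distance between $\Po(tdn/2)$ and $\Po(tdn/2)+1$ tends to zero. Counting $e$ as an edge of $G^1$, we see that the same is true of the distance between the laws of $(G,G_t)$ and $(G+e,G_t)$. By the triangle inequality through $\mu_{G_t}$,
\[
\E\,W(\mu_G,\mu_{G+e})\le2\,\E\,W(\mu_G,\mu_{G_t})+o(1).
\]
By~\eqref{eq:stable} the left side tends to zero. On the other hand, \eqref{eq:add} gives
\[
C(G+e)_{ij}-C(G)_{ij}=-\frac{\theta\Cov_{\mu_G}(\sigma_i\sigma_j,\sigma_k\sigma_l)}{1-\theta C(G)_{kl}}.
\]
Hence $\frac{\theta^2}4\E\,\Gamma(G)\le\E\|C(G+e)-C(G)\|^2$, which tends to zero by~\eqref{eq:lip}.
\end{proof}

We next describe a Gibbs measure for which $\Gamma$ is small. Write $C=C(G)$. Choose $m=m(G)\in\mathbb R^n$, by any fixed rule, so that $mm^{\mathsf T}$ is a leading rank-one term in the spectral decomposition of $C$. If the largest eigenvalue of $C$ is at most $2$, set $m=0$ instead. The matrix $C-mm^{\mathsf T}$ is positive semidefinite and $C_{ii}=1$, so $m\in[-1,1]^n$. If $v$ is an isolated vertex, then the $v$th basis vector is an eigenvector of $C$ with eigenvalue $1$. Therefore
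\begin{equation}\label{eq:isolated}
m_v=0\quad\text{for every isolated vertex }v.
\end{equation}

\begin{lemma}\label{lem:product}
For every graph $G$ and function $f$ on $\{-1,1\}^n$, with $\Gamma=\Gamma(G)$,
\begin{enumerate}
\item[(a)] $\|\langle f\sigma\sigma^{\mathsf T}\rangle-\langle f\rangle C\|\le\Gamma^{1/4}\max|f|$;
\item[(b)] $\|C-mm^{\mathsf T}\|\le(2\Gamma)^{1/4}+2/n$.
\end{enumerate}
Now let $G\sim\mathbb G^{\Po}_{n,d}$ and suppose $\E\,\Gamma(G)\to0$. Fix $r$ and an even function $\psi$ on $\{-1,1\}^r$. If $u_1,\dots,u_r$ are independent uniform vertices, independent of $G$, then
\begin{enumerate}
\item[(c)] $\displaystyle\langle\psi(\sigma_{u_1},\dots,\sigma_{u_r})\rangle\approx\sum_{s\in\{-1,1\}^r}\psi(s)\prod_{i=1}^r\frac{1+s_im_{u_i}}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M(\sigma)=\sigma\sigma^{\mathsf T}-C$, and let $\sigma,\tau$ be independent samples from $\mu_G$. Then $\langle(M(\sigma),M(\tau))^2\rangle=\Gamma$. By Cauchy--Schwarz,
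\[
\|\langle fM\rangle\|^2=\big\langle f(\sigma)f(\tau)\,(M(\sigma),M(\tau))\big\rangle\le\Gamma^{1/2}\max|f|^2.
\]

(b) We have $C_{ij}C_{kl}-C_{ik}C_{jl}=\Cov(\sigma_i\sigma_k,\sigma_j\sigma_l)-\Cov(\sigma_i\sigma_j,\sigma_k\sigma_l)$. Square this and average over $i,j,k,l$. If $\lambda_1\ge\dots\ge\lambda_n\ge0$ are the eigenvalues of $C/n$, we get
\[
4\Gamma\ge2\Big(\sum_a\lambda_a^2\Big)^2-2\sum_a\lambda_a^4\ge2\Big(\sum_a\lambda_a^2\Big)\Big(\sum_{a\ge2}\lambda_a^2\Big)\ge2\Big(\sum_{a\ge2}\lambda_a^2\Big)^2.
\]
Finally, $\|C-mm^{\mathsf T}\|^2$ equals $\sum_{a\ge2}\lambda_a^2$, plus $\lambda_1^2\le4/n^2$ in the case $m=0$.

(c) By linearity it suffices to treat $\psi(s)=s_1\cdots s_r$ with $r$ even. Take $f=\sigma_{u_1}\cdots\sigma_{u_{r-2}}$. Parts (a) and (b) give $\langle f\sigma_{u_{r-1}}\sigma_{u_r}\rangle\approx\langle f\rangle m_{u_{r-1}}m_{u_r}$, and we conclude by induction.
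\end{proof}

\section{Disorder chaos from the cavity equation}\label{sec:chaos}

In this section we prove Proposition~\ref{prop:chaos}. Fix $t\in(0,1]$, write $G'=G_t$, and use primes for objects attached to $G'$. We view $(G,G')$ as a single Poisson process of edges with average degree $(1+t)d$. Each edge carries an independent mark $\xi$ recording which graphs contain it:
\[
\Pr[\xi=(1,1)]=\frac{1-t}{1+t},\qquad\Pr[\xi=(1,0)]=\Pr[\xi=(0,1)]=\frac t{1+t}.
\]

For a probability measure $\pi$ on $Q=[-1,1]^2$, take $X\sim\pi$ independent of $\xi$ and put $Y=(\xi_1X_1,\xi_2X_2)$. Let $Y^1,Y^2,\dots$ be independent copies of $Y$, and let $N\sim\Po((1+t)d)$ be independent of them. Define $T\pi$ to be the law of
\begin{equation}\label{eq:T}
Z=\tanh\Big(\sum_{j=1}^N\phi(Y^j)\Big),\qquad\phi(y)=-\artanh(\theta y),
\end{equation}
where the functions act on each coordinate. We write $\pi(f)=\int f\,d\pi$.

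The probability measures on $Q$ form a compact space under the $1$-Wasserstein distance, which we denote by $\dist$. Coupling the inputs in~\eqref{eq:T} shows that $T$ is Lipschitz. Also, $T$ commutes with reflection of either coordinate. Hence
\[
\Delta(\pi)=\dist(\pi,T\pi)
\]
is continuous and invariant under these reflections.

\begin{lemma}\label{lem:cavity}
Suppose $\E\,\Gamma(G)\to0$, and let $\pi_n=\frac1n\sum_i\delta_{(m_i,m_i')}$. Then $\|m\|\|m'\|\,\Delta(\pi_n)\approx0$.
\end{lemma}

\begin{proof}
Fix $k$, pick independent uniform vertices $v_1,\dots,v_k$, and delete every edge that meets one of them. We use bars for objects attached to the resulting graphs $\bar G,\bar G'$. The Poisson structure gives two facts.
\begin{enumerate}
\item[(i)] Given the $v_i$, the graph $\bar G$ is distributed as $G$ conditioned on the $v_i$ being isolated, an event of probability at least $\e^{-dk}$. So the law of $(\bar G,v_1,\dots,v_k)$ has bounded density with respect to that of $(G,v_1,\dots,v_k)$. Thus $\Gamma(\bar G)\approx0$, and Lemma~\ref{lem:product}(c) holds for $\bar G$ even when the $v_i$ are among the random vertices. The same is true of $\bar G'$.
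\item[(ii)] Given $\bar G,\bar G'$ and the $v_i$, the deleted edges are, up to an error $o(1)$ in total variation, $k$ independent stars. The $i$th star joins $v_i$ to $\Po((1+t)d)$ independent uniform vertices, with independent marks.
\end{enumerate}
Let $Z^i$ be the value of~\eqref{eq:T} whose inputs are $(\xi_1\bar m_u,\xi_2\bar m'_u)$, one for each edge $(v_i,u)$ of the $i$th star, with $\xi$ the mark of that edge. Up to the error in (ii), the $Z^i$ are conditionally independent with law $T\bar\pi_n$.

Let $B$ be the collection of edges deleted from $G$. Its size is bounded in probability, and hence so is $\max f_B/\min f_B$. By~\eqref{eq:add} and Lemma~\ref{lem:product}(a), $C\approx\bar C$. Part (b) then gives $mm^{\mathsf T}\approx\bar m\bar m^{\mathsf T}$. The statement we are proving does not depend on the sign of $m$, so we may assume $(m,\bar m)\ge0$. Then
\[
\|m-\bar m\|^4\le\|m-\bar m\|^2\|m+\bar m\|^2\le2\|mm^{\mathsf T}-\bar m\bar m^{\mathsf T}\|^2,
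\]
so $m\approx\bar m$. In the same way we arrange that $m'\approx\bar m'$.

Let $w$ be one more independent uniform vertex. We claim that
\[
m_{v_i}\bar m_w\approx m_{v_i}m_w\approx C_{v_iw}=\frac{\langle f_B\,\sigma_{v_i}\sigma_w\rangle_{\bar G}}{\langle f_B\rangle_{\bar G}}\approx Z^i_1\,\bar m_w.
\]
Only the last step needs comment. Condition on the sizes and marks of the stars. The numerator and denominator are averages of fixed even functions. By (i), (ii), and Lemma~\ref{lem:product}(c), we may evaluate them using independent spins with means given by $\bar m$. The centers $v_i$ have mean zero by~\eqref{eq:isolated}. Averaging over the leaves $u$ of the $i$th star gives $\sigma_{v_i}$ the weight
\[
\prod_u(1-\theta\sigma_{v_i}\bar m_u)\propto\exp\Big(\sigma_{v_i}\sum_u\phi(\bar m_u)\Big),
\]
where $u$ runs over the neighbors of $v_i$ in $G$. Its mean is then $Z_1^i$, which proves the claim.

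Averaging the squared difference over $w$ yields $\|\bar m\|(m_{v_i}-Z^i_1)\approx0$. Likewise, $\|\bar m'\|(m'_{v_i}-Z^i_2)\approx0$. Put $\kappa=\|\bar m\|\|\bar m'\|\le1$. Let $\hat\pi$ be the empirical measure of the $k$ points $(m_{v_i},m'_{v_i})$, and $\tilde\pi$ that of the $k$ points $Z^i$. Then
\[
\kappa\,\Delta(\bar\pi_n)\le\dist(\bar\pi_n,\pi_n)+\dist(\pi_n,\hat\pi)+\kappa\dist(\hat\pi,\tilde\pi)+\dist(\tilde\pi,T\bar\pi_n).
\]
We have shown that the first and third terms tend to zero in probability. Each of the other two is the distance between a measure on $Q$ and the empirical measure of $k$ independent samples from it. (The signs chosen for $m,m'$ do not affect the second term.) Such a distance has mean at most some $\epsilon_k$, with $\epsilon_k\to0$ uniformly in the measure: cut $Q$ into small squares and apply Chebyshev's inequality to each.

Since $\kappa\Delta(\bar\pi_n)\approx\|m\|\|m'\|\Delta(\pi_n)$, we obtain $\limsup_n\E[\|m\|\|m'\|\Delta(\pi_n)]\le2\epsilon_k$. Now let $k\to\infty$.
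\end{proof}

It remains to study the fixed points of $T$. The next lemma is where the anti-ferromagnetic sign and the bound $d\theta^3\le c$ are used.

\begin{lemma}\label{lem:symmetric}
If $T\pi=\pi$, then $\pi$ is invariant under $x\mapsto-x$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of odd $C^3$ functions on $Q$ whose partial derivatives of orders $0$ to $3$ are bounded by $1$ in absolute value. Put $D=\sup_{f\in\cF}|\pi(f)|\le1$. It suffices to show $D=0$, since then all moments of odd total degree vanish. All implied constants in this proof are absolute.

Fix $f\in\cF$ and let $g=f\circ\tanh$, an odd function on $\mathbb R^2$. Changing the signs of the summands in~\eqref{eq:T} one at a time, as in Lindeberg's method, we get
\begin{equation}\label{eq:swap}
2\pi(f)=\E\sum_{j=1}^N\big[g(S^j+\phi(Y^j))-g(S^j-\phi(Y^j))\big],\qquad S^j=\sum_{i<j}\phi(Y^i)-\sum_{j<i\le N}\phi(Y^i).
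\end{equation}
Given $N$, the vectors $S^j$ and $Y^j$ are independent. For $s\in\mathbb R^2$ and $u\in[-\frac12,\frac12]^2$, write
\[
g(s-\artanh u)-g(s+\artanh u)=-2\nabla g(s)\cdot u+r_s(u).
\]
The function $r_s$ is odd, its derivatives of order at most two vanish at the origin, and its third derivatives are $O(1)$ uniformly in $s$. So its derivatives of order $p\le3$ are $O(|u|^{3-p})$. It follows that $x\mapsto r_s(\theta\xi_1x_1,\theta\xi_2x_2)$ is $O(\theta^3)$ times a member of $\cF$, and hence $\E\,r_s(\theta Y)=O(\theta^3D)$. Since $\E N\le2d$ and $\E Y_a=\pi(x_a)/(1+t)$, equation~\eqref{eq:swap} becomes
\begin{equation}\label{eq:linear}
\pi(f)=-\frac\theta{1+t}\sum_{a=1}^2\pi(x_a)\,\E\sum_{j=1}^N\partial_ag(S^j)+O(d\theta^3D).
\end{equation}

Define $\gamma_a=\frac\theta{1+t}\E\sum_{j\le N}\sech^2(S^j_a)$, which is nonnegative because $\theta>0$. Taking $f(x)=x_a$ in~\eqref{eq:linear} gives
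\[
(1+\gamma_a)\,\pi(x_a)=O(d\theta^3D).
\]
For any $f\in\cF$ we have $|\partial_ag(s)|\le\sech^2(s_a)$, so~\eqref{eq:linear} gives
\[
|\pi(f)|\le\sum_{a=1}^2\gamma_a|\pi(x_a)|+O(d\theta^3D)=O(d\theta^3D).
\]
Thus $D=O(cD)$, which forces $D=0$ when $c$ is small enough.
\end{proof}

\begin{lemma}\label{lem:uncorrelated}
If $T\pi=\pi$ and $\pi$ is invariant under $x\mapsto-x$, then $\pi(x_1x_2)=0$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable. Let $\rho\in[0,1]$ be the least constant such that
\[
|\E f(X_1)g(X_2)|\le\rho\,\|f(X_1)\|_2\|g(X_2)\|_2
\]
for all bounded measurable odd functions $f,g$. Odd functions vanish at $0$. Therefore $\E f(Y_1)g(Y_2)=\frac{1-t}{1+t}\E f(X_1)g(X_2)$ and $\E f(Y_a)^2=\frac1{1+t}\E f(X_a)^2$, and so
\begin{equation}\label{eq:one}
|\E f(Y_1)g(Y_2)|\le(1-t)\rho\,\|f(Y_1)\|_2\|g(Y_2)\|_2.
\end{equation}

Now condition on $N$. Then $F=f(Z_1)$ is a function of $(Y_1^j)_{j\le N}$, and $H=g(Z_2)$ is a function of $(Y_2^j)_{j\le N}$. Write $F=\sum_{I\subseteq[N]}F_I$, where $F_I$ is odd in each variable indexed by $I$ and even in each of the others, and decompose $H$ in the same way. Negating all the variables negates $F$, so $F_\emptyset=0$.

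Replacing any single $Y^j$ by $-Y^j$ preserves the joint law. Hence $\E F_IH_J=\E F_IF_J=\E H_IH_J=0$ for $I\ne J$. For $I\ne\emptyset$, pick $j\in I$ and apply~\eqref{eq:one} to $Y^j$, conditionally on the other variables. With Cauchy--Schwarz this gives $|\E F_IH_I|\le(1-t)\rho\|F_I\|_2\|H_I\|_2$. Summing over $I$ and averaging over $N$, again by Cauchy--Schwarz,
\[
|\E f(Z_1)g(Z_2)|\le(1-t)\rho\,\|f(Z_1)\|_2\|g(Z_2)\|_2.
\]
But $Z$ has law $\pi$. Thus $\rho\le(1-t)\rho$, so $\rho=0$ and in particular $\E X_1X_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chaos}]
Fix $\epsilon>0$. By Lemmas~\ref{lem:symmetric} and~\ref{lem:uncorrelated}, $\Delta$ has no zero on the compact set $\{\pi:|\pi(x_1x_2)|\ge\epsilon\}$. So it is at least some $\delta>0$ there. Since $\pi_n(x_1x_2)=(m,m')$, the event $|(m,m')|\ge\epsilon$ implies $\|m\|\|m'\|\Delta(\pi_n)\ge\epsilon\delta$. Lemma~\ref{lem:cavity} therefore gives $(m,m')\approx0$. By Lemma~\ref{lem:product}(b), $(C,C')\approx(m,m')^2\approx0$.
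\end{proof}

\section{Separating the two measures by counting paths}\label{sec:paths}

In this section we prove Proposition~\ref{prop:paths}. We use the Mecke equation~\cite[Theorem~4.4]{LP17}: if $\eta$ is a Poisson process with finite intensity measure $\nu$ and $\Psi$ is bounded, then
\[
\E\sum_{\substack{e_1,\dots,e_r\in\eta\\\text{distinct}}}\Psi(e_1,\dots,e_r,\eta)=\int\E\,\Psi(e_1,\dots,e_r,\eta+e_1+\dots+e_r)\,d\nu^{\otimes r}.
\]
On a finite space, this is just the identity $\E[Kf(K)]=\E[K]\,\E[f(K+1)]$ for a Poisson variable $K$, applied repeatedly. Set $G_0=G$. An \emph{embedding} of a graph in $G$ is an injective map on vertices and edges that preserves incidence.

\begin{lemma}\label{lem:tree}
Suppose $\E\|C(G)\|^2\to0$. Let $U$ be a fixed tree with $r$ edges, and let $x,y$ be vertices of $U$ at distance $\ell\ge0$. For $s\in\{0,t\}$,
\[
\frac1n\,\E\sum_{\iota}\langle\sigma_{\iota(x)}\sigma_{\iota(y)}\rangle_{G_s}\longrightarrow d^r\big(-(1-s)\theta\big)^\ell,
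\]
where the sum is over embeddings of $U$ in $G$.
\end{lemma}

\begin{proof}
Two distinct vertices are joined in $G$ by $\Po(d/n)$ edges, and each of these belongs to $G_s$ independently with probability $1-s$. By the Mecke equation and~\eqref{eq:add}, the left side equals
\[
d^r\,\E\,\frac{\langle f_B\,\sigma_{u_x}\sigma_{u_y}\rangle_{G_s}}{\langle f_B\rangle_{G_s}}+o(1).
\]
Here each vertex $z$ of $U$ is placed at an independent uniform vertex $u_z$, and $B$ contains each edge of the placed tree independently with probability $1-s$. These choices are independent of $G_s$.

For even $p\ge2$ and independent uniform vertices $u_1,\dots,u_p$, using two independent samples $\sigma,\tau$,
\[
\E\langle\sigma_{u_1}\cdots\sigma_{u_p}\rangle^2=\E\langle(\sigma,\tau)^p\rangle\le\E\langle(\sigma,\tau)^2\rangle=\E\|C(G)\|^2\to0.
\]
So the ratio may be evaluated using independent uniform spins. Expanding $f_B$, we find that the denominator is then $1$. The numerator is $(-\theta)^\ell$ if $B$ contains the whole path from $x$ to $y$, and $0$ otherwise. That path is contained in $B$ with probability $(1-s)^\ell$.
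\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Fix $k\ge1$. Let $P_{uv}$ be the number of self-avoiding paths with $k$ edges from $u$ to $v$ in $G$, where parallel edges count as different. The matrix $P$ is symmetric. Given $(G,G_t)$, draw $\sigma\sim\mu_G$ and $\tau\sim\mu_{G_t}$ from an optimal coupling. Since $(\sigma,P\sigma)=(\sigma-\tau,P\sigma)+(\sigma,P\tau)$ and $\|\sigma\|=1$,
\begin{equation}\label{eq:cs}
|\E(\sigma,P\sigma)|\le\big(\E\,W(\mu_G,\mu_{G_t})^2\big)^{1/2}\big(\E\|P\sigma\|^2\big)^{1/2}+\big(\E\|P\tau\|^2\big)^{1/2}.
\end{equation}
By Lemma~\ref{lem:tree}, the left side tends to $(d|\theta|)^k$.

Next, $n\|P\sigma\|^2$ is a sum over ordered pairs of paths with a common starting vertex, each pair contributing the product of the spins at its two ends. If the union of the two paths contains a cycle, it has at least as many edges as vertices. There are finitely many such shapes, and each has $O(1)$ embeddings in expectation, so these pairs are negligible. Otherwise, for some $0\le j\le k$, the paths share their first $k-j$ edges and never meet again. Their union is a tree with $k+j$ edges in which the two ends are at distance $2j$. Lemma~\ref{lem:tree} gives
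\[
\E\|P\sigma\|^2\to\sum_{j=0}^kd^{k+j}\theta^{2j},\qquad\E\|P\tau\|^2\to\sum_{j=0}^kd^{k+j}\theta^{2j}(1-t)^{2j}.
\]

Put $\Lambda=d\theta^2>1$ and $L=\liminf_n\E\,W(\mu_G,\mu_{G_t})^2$. Let $n\to\infty$ in~\eqref{eq:cs} and divide by $(d|\theta|)^k$ to obtain
\[
1\le\Big(L\sum_{j=0}^k\Lambda^{j-k}\Big)^{1/2}+\Big(\sum_{j=0}^k\Lambda^{j-k}(1-t)^{2j}\Big)^{1/2}.
\]
The first sum is at most $(1-1/\Lambda)^{-1}$. The second is at most $(k+1)\max\{1/\Lambda,(1-t)^2\}^k$, which tends to zero as $k\to\infty$. Hence $L\ge1-1/\Lambda$.
\end{proof}

\appendix
\section{The bisection model}\label{app:bis}

\begin{proof}[Proof of Theorem~\ref{thm:bis}]
Let $\mu_G$ now denote $\mu^{\bis}_{b,G}$, with $b$ of either sign. Identity~\eqref{eq:add} still holds. The proof of Theorem~\ref{thm:main} used only two other features of the model: property~\eqref{eq:isolated} in Lemma~\ref{lem:cavity}, and the sign of $\theta$ in Lemma~\ref{lem:symmetric}. We adapt these two lemmas by allowing an external field in the cavity equation.

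\medskip\noindent\emph{The vector $m$.}
If $u\ne v$ are isolated, then exchanging their spins preserves $\mu_G$. So the difference of the two basis vectors is an eigenvector of $C$ with eigenvalue $1-C_{uv}\le2$. It is therefore orthogonal to $m$, and $m$ takes a common value on all isolated vertices. Moreover, since $C-mm^{\mathsf T}$ is positive semidefinite,
\begin{equation}\label{eq:mean}
\Big(\sum_im_i\Big)^2\le\Big\langle\Big(\sum_i\sigma_i\Big)^2\Big\rangle\le1.
\end{equation}

\medskip\noindent\emph{The cavity equation.}
Write $\Sigma=\sum_{j\le N}\phi(Y^j)$. For $h\in[-\infty,\infty]^2$, let $T_h\pi$ be the law of $\tanh(h+\Sigma)$, and redefine
\[
\Delta(\pi)=\min_h\dist(\pi,T_h\pi)+|\pi(x_1)|+|\pi(x_2)|.
\]
The map $(h,\pi)\mapsto T_h\pi$ is continuous on a compact space, so $\Delta$ is continuous. It is again invariant under reflections.

In the proof of Lemma~\ref{lem:cavity}, the centers of the stars now have a common mean $\tanh h_1$ in $\bar G$ and $\tanh h_2$ in $\bar G'$, where $h$ is determined by $(\bar G,\bar G')$. Adding $h$ to the sum that defines $Z^i$ gives it the conditional law $T_h\bar\pi_n$, and the same computation applies. The two new terms of $\Delta(\bar\pi_n)$ are at most $1/n$ each by~\eqref{eq:mean}. So Lemma~\ref{lem:cavity} holds with the new $\Delta$.

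\medskip\noindent\emph{The fixed points.}
Suppose $\Delta(\pi)=0$, so that $\pi=T_h\pi$ for some $h$ and $\pi(x_1)=\pi(x_2)=0$. Then $h$ is finite, since $h_a=\pm\infty$ would give $\pi(x_a)=\pm1$. With $f$, $g$, and $D$ as in Lemma~\ref{lem:symmetric},
\[
2\pi(f)=\E[g(h+\Sigma)-g(h-\Sigma)]+\E[g(h-\Sigma)-g(-h-\Sigma)].
\]
We expand the first expectation as in~\eqref{eq:swap}, with $S^j$ replaced by $h+S^j$. The linear term vanishes because $\pi(x_a)=0$, leaving $O(d|\theta|^3D)$. Writing the second expectation as an integral gives
\[
2\pi(f)=\sum_{a=1}^2h_a\,\E\int_{-1}^1\partial_ag(sh-\Sigma)\,ds+O(d|\theta|^3D).
\]
Let $\gamma_a=\E\int_{-1}^1\sech^2(sh_a-\Sigma_a)\,ds>0$. Taking $f(x)=x_a$ shows that $\gamma_ah_a=O(d|\theta|^3D)$. Hence every $f\in\cF$ satisfies
\[
2|\pi(f)|\le\sum_{a=1}^2\gamma_a|h_a|+O(d|\theta|^3D)=O(d|\theta|^3D).
\]
For small enough $c$ this gives $D=0$, and then $h=0$. Thus $\pi$ is a symmetric fixed point of $T$, and $\pi(x_1x_2)=0$ by Lemma~\ref{lem:uncorrelated}. The proofs of Proposition~\ref{prop:chaos} and Theorem~\ref{thm:main} now apply as written.
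\end{proof}

\end{document}
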